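\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dc}{|\ud c|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

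\title[Exact regularity of optimal stopping boundaries]{Exact conditions for the continuity and smoothness\\ of optimal stopping boundaries\\ with finite-time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite-horizon optimal stopping of a regular one-dimensional diffusion with arbitrary speed measure, state-dependent discounting and a time-homogeneous gain function that is merely continuous. We determine all the points at which the optimal boundary, seen as a function $c$ of the space variable, is continuous. Where the gain function is superharmonic, with Riesz measure $\nu$, and $c$ is positive, the variation measure of $c$ is equivalent to $\nu$. We obtain the optimal modulus of continuity of $c$, which is logarithmic in $\nu$. Necessary and sufficient conditions follow for the time-dependent boundary to be strictly monotonic, absolutely continuous, Lipschitz or, in the absence of sticky points, continuously differentiable. The value function is always continuously differentiable and locally semiconvex in time.
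\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity of the optimal boundary in the problem
\begin{equation}\label{eq:value}
v(t,x)=\sup_{0\le\tau\le T-t}\E_x\Big[\e^{-\int_0^\tau r(X_s)\ud s}g(X_\tau)\Big],
\end{equation}
where $X$ is a time-homogeneous one-dimensional diffusion in natural scale, with speed measure $m$. The stopping set has the form $\{t\ge c(x)\}$. The more familiar boundaries $t\mapsto b(t)$ are local inverses of $c$, so continuity of $c$ amounts to their strict monotonicity. The behaviour of $c$ is governed by $\mu=g''-rg\,m$. De Angelis \cite[Thm.~5.2]{DeA22} proved that $c$ is continuous on an interval where $\mu$ is a negative measure with full support. His theorem requires that $g$, $r$ and the diffusion coefficient be of class $C^{1,\alpha}$ on that interval, that $g$ be globally a difference of convex functions, that $v$ be continuous, and that the transition density satisfy an integral bound against $\mu^+$.

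We remove these assumptions and turn the statement into an equivalence. For us $m$ is arbitrary, $r\ge0$ is Borel and locally bounded, and $g$ is continuous, subject only to the usual integrability condition. Let $\cO$ be the largest open set on which $\mu\le0$, and put $\nu=-\mu$ on $\cO$. Theorem~\ref{thm:cont} classifies all the points of continuity of $c$. When $0<c(x)<T$ it says that
\[
c\text{ is continuous at }x\iff x\in\cO\text{ and }\nu(\{x\})=0 .
\]
Behind this is a comparison of measures (Theorem~\ref{thm:modulus}). The variation measure $\dc$ of the boundary and $\nu$ have the same null sets in $\cO\cap\{c>0\}$. Moreover, for Borel subsets $B$ of that set, away from the extreme points of the support of $\nu$ in each component of $\cO$, we have locally
\begin{equation}\label{eq:intro}
C^{-1}\nu(B)\le\dc(B)\le\frac{C}{\log(2+1/\nu(B))}.
\end{equation}
Neither bound can be improved. In particular $c$ need not be H\"older continuous, even for Brownian motion and $g\in C^\infty$ (Example~\ref{ex:sharp}).

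The same analysis gives exact conditions for the smoothness of $t\mapsto b(t)$ (Theorem~\ref{thm:smooth}). This map is locally absolutely continuous if and only if Lebesgue measure has a density with respect to $\nu$. It is locally Lipschitz if and only if the density is locally bounded. If $m$ has no atoms, it is $C^1$ if and only if the density is continuous. Earlier probabilistic work gives sufficient conditions for continuity \cite{DeA15}, for Lipschitz continuity \cite{DS19} and for $C^1$ regularity \cite{DL24}. The strongest of these results, due to De Angelis and Lamberton \cite{DL24}, assumes a $C^2$ gain function near the boundary, a strictly negative density for $\mu$, a $C^{1,1}$ diffusion coefficient and a $C^{1,\alpha}$ discount rate. It also covers time-dependent data, which we do not. Finally, for locally uniformly elliptic diffusions, Theorem~\ref{thm:test} gives an integral test that decides at which individual points the increments of $c$ are comparable with $\nu$.

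All of this rests on two properties of the value function that hold without further assumptions: $\partial_tv$ is continuous, and $\partial_{tt}v$ is locally bounded from below (Theorems~\ref{thm:C1} and~\ref{thm:semi}). Lamberton \cite{L09} proved continuity of $v$ for bounded Borel gain functions. Continuity of $\partial_tv$ was obtained under additional conditions in \cite{BDM,DP20} and \cite[Thm.~3.5]{DeA22}. Semiconvexity in time is known for obstacle problems with smooth data \cite{ACM,FRS}. We borrow from that literature the idea of regarding the negative part of a second difference in time as a subsolution.

For Brownian motion without discounting there is closely related work on Rost's solution of the Skorokhod embedding problem. McConnell \cite{MC91} solved the two-sided Stefan problem for the heat equation with a measure as latent heat, and linked it to embedding and to optimal stopping. De Angelis \cite{DeA18} gave a probabilistic treatment, which includes continuity of $\partial_tv$ and a representation of it through the killed process; see also \cite{CP15}. In that setting our Stefan identity (Proposition~\ref{prop:stefan}) and the correspondence of atoms and gaps of $\nu$ with flat stretches and jumps of $b$ are essentially known. For Root's barrier, continuity was studied in \cite{BB}. Our main tool for \eqref{eq:intro} is a quantitative Hopf lemma valid for every speed measure (Lemma~\ref{lem:hopf}), which we combine with the Hardy--Littlewood maximal inequality.

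Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:value} treats the value function. Section~\ref{sec:stefan} describes the stopping set over $\cO$ and derives the Stefan identity. Continuity of the boundary is the subject of Section~\ref{sec:cont}, and its smoothness that of Section~\ref{sec:smooth}. An appendix contains the proof of an interior estimate.

\section{Setting}\label{sec:setting}

\subsection{The process and the gain function}
Let $X$ be a regular diffusion in natural scale on an open interval $\cI\subseteq\R$. We assume that it is never killed and never reaches the endpoints of $\cI$. Then $X$ is a continuous local martingale and a time change of Brownian motion \cite[Ch.~V.7]{RW}. Its speed measure $m$ is a Radon measure with full support. We normalise it by $\int_0^tf(X_s)\ud s=\frac12\int f(z)L^z_t\,m(\ud z)$, where $L^z$ is the semimartingale local time. For $\ud X=\sigma(X)\ud B$ this means $m(\ud x)=2\sigma^{-2}(x)\ud x$. Diffusions with drift are covered after a change of scale.

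Fix $T\in(0,\infty)$ and write $D_t=\exp(-\int_0^tr(X_s)\ud s)$. The following is our only standing assumption on the data.

\begin{assumption}\label{ass:main}
The function $r:\cI\to[0,\infty)$ is Borel and locally bounded, $g:\cI\to\R$ is continuous, and $x\mapsto\E_x[\sup_{t\le T}D_t|g(X_t)|]$ is locally bounded.
\end{assumption}

The distribution $\mu=g''-rg\,m$ is well defined. We let $\cO$ be the union of all open subsets of $\cI$ on which $\mu\le0$. On $\cO$ the function $g$ is locally a difference of convex functions, and $\nu:=-\mu$ is a non-negative Radon measure. If $g$ is a difference of convex functions on $\cI$, then $\cO=\cI\setminus\operatorname{supp}\mu^+$ and $\nu=\mu^-$ on $\cO$.

Throughout, $J=(\alpha,\beta)$ denotes an open interval with compact closure in $\cI$, and $\tau_J$ is the exit time from $J$. Second derivatives in $x$ are taken in the sense of distributions. Constants $C$ may depend on the data and on the compact sets under consideration. We recall that
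\begin{equation}\label{eq:exit}
\P_x(X_{\tau_J}=\beta)=\frac{x-\alpha}{\beta-\alpha},\qquad \E_x[\tau_J]\le m(J)\operatorname{dist}(x,\partial J),\qquad x\in J.
\end{equation}
Suppose that $f$ is Lipschitz on $\overline J$ and $f''-rf\,m\ge\psi\,m$ on $J$, with $\psi$ bounded and Borel. Then the It\^o--Tanaka formula gives, for $x\in J$ and stopping times $\zeta\le\tau_J$,
\begin{equation}\label{eq:ito}
\E_x[D_\zeta f(X_\zeta)]\ge f(x)+\E_x\Big[\int_0^\zeta D_s\psi(X_s)\ud s\Big].
\end{equation}

\subsection{Basic facts on the value function}
The function $v$ in \eqref{eq:value} is Borel, locally bounded on $[0,T]\times\cI$ and non-increasing in $t$. Set
\[
u=v-g,\qquad\cS=\{u=0\},\qquad\cC=\{u>0\},\qquad\cS_t=\{x:(t,x)\in\cS\},
\]
and let $c(x)=\inf\{t:(t,x)\in\cS\}\in[0,T]$. The sets $\cS_t$ increase with $t$, and $\cS_T=\cI$. Let $\tau^t_*=\inf\{s\ge0:X_s\in\cS_{t+s}\}$. We use the following standard result \cite{ELM}, \cite[App.~D]{KS}. The process $D_sv(t+s,X_s)$, $s\le T-t$, is the Snell envelope of $D_sg(X_s)$. In particular $(t+\tau^t_*,X_{\tau^t_*})\in\cS$ almost surely, and for every stopping time $\zeta\le T-t$
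\begin{equation}\label{eq:dpp}
v(t,x)\ge\E_x[D_\zeta v(t+\zeta,X_\zeta)],\qquad\text{with equality if }\zeta\le\tau^t_*.
\end{equation}
For a given initial time $t$, we call $\zeta$ \emph{localised} if $\zeta\le\tau_J\wedge(t_1-t)$ for some $J$ and some $t_1<T$.

\subsection{Interior estimates}
Let $F$ be bounded and Borel on $[t_0,t_1]\times\overline J$. For $t_0\le t<s\le t_1$ and $x\in J$ put
\[
H_sF(t,x)=\E_x[D_\zeta F(t+\zeta,X_\zeta)],\qquad\zeta=\tau_J\wedge(s-t).
\]
We call functions of the form $H_{t_1}F$ \emph{caloric} on $[t_0,t_1)\times J$. The next lemma is classical in substance. A proof for general $m$ is given in the Appendix.

\begin{lemma}\label{lem:int}
\textup{(i)} A caloric function is infinitely differentiable in $t$. The function itself and each of its time derivatives is a continuous solution $H$ of
\[
\partial_{xx}H(t,\cdot)=\big(rH(t,\cdot)-\partial_tH(t,\cdot)\big)m\quad\text{on $J$, for every $t\in[t_0,t_1)$.}
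\]
In particular $H$ is locally Lipschitz and $\partial_xH(t,x\pm)$ are continuous in $t$.

\textup{(ii)} For every compact $K\subset[t_0,t_1)\times J$ there is $C$ such that, for all $F\ge0$ and $(t,x)\in K$,
\[
\inf_{s\in(t,t_1]}H_sF(t,x)\le C\int_{t_0}^{t_1}\Big(\int_JF(s,z)m(\ud z)+F(s,\alpha)+F(s,\beta)\Big)\ud s .
\]
\end{lemma}

\section{Regularity of the value function}\label{sec:value}

For $h>0$ we write $\Delta_hF(t,x)=h^{-1}(F(t,x)-F(t+h,x))$ and $w_h=\Delta_hv\ge0$.

\begin{theorem}[$C^1$ regularity in time]\label{thm:C1}
The value function is continuous on $[0,T]\times\cI$. On $[0,T)\times\cI$ it is locally Lipschitz, and $w:=-\partial_tv$ exists and is continuous. The function $w$ vanishes on $\cS$ and is strictly positive on $\cC$. For every localised stopping time $\zeta$,
\begin{equation}\label{eq:rep}
w(t,x)=\E_x\big[D_\zeta w(t+\zeta,X_\zeta)\ind_{\{\zeta<\tau^t_*\}}\big].
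\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} (\emph{Continuity of $v$}.) Let $\zeta\le\tau_J\wedge(t_1-t)$ and $h\le T-t_1$. We claim that
\begin{equation}\label{eq:sand}
\E_x\big[D_\zeta w_h(t+\zeta,X_\zeta)\ind_{\{\zeta<\tau^{t+h}_*\}}\big]\le w_h(t,x)\le\E_x\big[D_\zeta w_h(t+\zeta,X_\zeta)\ind_{\{\zeta<\tau^t_*\}}\big].
\end{equation}
For the upper bound, apply \eqref{eq:dpp} with $\zeta\wedge\tau^t_*$ at the initial times $t$ and $t+h$, subtract, and use that $w_h=0$ on $\cS$. For the lower bound do the same with $\zeta\wedge\tau^{t+h}_*$ and use $w_h\ge0$.

The upper bound gives $w_h\le H_sw_h$ for every $s\le t_1$. Also $\int_0^{t_1}w_h(s,z)\ud s\le u(0,z)$ for every $z$. By Lemma~\ref{lem:int}(ii), $w_h$ is bounded on compact subsets of $[0,t_1)\times J$, uniformly in $h$. Thus $v$ is locally Lipschitz in $t<T$, locally uniformly in $x$.

Let $x\ne y$ lie in a compact subset of $J$ and let $t+\delta\le t_1$, with $\delta>0$ fixed. Let $J'$ be the component of $J\setminus\{y\}$ that contains $x$, and put $\zeta=\tau_{J'}\wedge\delta$. By \eqref{eq:dpp}, the Lipschitz bound in time and \eqref{eq:exit},
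\[
v(t,x)\ge v(t,y)-C\big(\E_x[\zeta]+\P_x(X_\zeta\ne y)\big)\ge v(t,y)-C|x-y|.
\]
Hence $v$ is locally Lipschitz on $[0,T)\times\cI$. By dominated convergence $v(t,x)\downarrow g(x)$ as $t\uparrow T$, and Dini's theorem gives continuity on $[0,T]\times\cI$. It follows that $\cC$ is relatively open, that $\cS=\{t\ge c(x)\}$, and that $c$ is lower semi-continuous.

\smallskip
\textbf{Step 2.} (\emph{The representation}.) By \eqref{eq:dpp}, $v$ is caloric on every rectangle whose closure lies in $\cC$, so Lemma~\ref{lem:int}(i) applies there. Define $w=-\partial_tv$ on $\cC$ and $w=0$ on $\cS$. Then $w_h\to w$ pointwise and locally boundedly on $[0,T)\times\cI$. On $\{\zeta<\tau^t_*\}$ the path $(t+s,X_s)_{s\le\zeta}$ is a compact subset of $\cC$, so $\zeta<\tau_*^{t+h}$ for all small $h$. Since $\tau_*^{t+h}\le\tau^t_*$, letting $h\to0$ in \eqref{eq:sand} gives \eqref{eq:rep}.

\smallskip
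\textbf{Step 3.} (\emph{Continuity and positivity of $w$}.) Let $(t_0,y)\in\cS$ with $t_0<T$. Fix $J\ni y$ and $0<\delta<(T-t_0)/2$. For $(t,x)$ near $(t_0,y)$, \eqref{eq:rep} gives $w(t,x)\le C\,\P_x(\tau_J\wedge\delta<\tau^t_*)$. If $|t-t_0|\le\eps$, then $\tau^t_*$ is at most the first visit to $y$ after time $\eps$. By \eqref{eq:exit}, $X$ hits $y$ before $\tau_J\wedge(\delta/2)$ with probability tending to one as $x\to y$. Started from $y$, it returns to $y$ at arbitrarily small positive times. So it visits $y$ during $[\eps,\tau_J\wedge(\delta/2)]$ with probability tending to one as $\eps\to0$. By the strong Markov property, $w(t,x)\to0$ as $(t,x)\to(t_0,y)$. Therefore $w$ is continuous, and it equals $-\partial_tv$ everywhere on $[0,T)\times\cI$.

If $(t,x)\in\cC$, there is $s\in(t,c(x))$ with $w(s,x)>0$. Choose $J\ni x$ with $w(s,\cdot)>0$ on $\overline J$. Then $[t,s]\times\overline J\subset\cC$. Since $\P_x(\tau_J>s-t)>0$, \eqref{eq:rep} gives $w(t,x)>0$.
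\end{proof}

We shall often use two consequences of \eqref{eq:rep}. For localised $\zeta$,
\begin{equation}\label{eq:sub}
w(t,x)\le\E_x[D_\zeta w(t+\zeta,X_\zeta)],\qquad\text{with equality if }\zeta\le\tau^t_*.
\end{equation}
Moreover, by Lemma~\ref{lem:int}(i),
\begin{equation}\label{eq:pde}
\partial_{xx}v=(w+rv)m,\qquad\partial_{xx}w=(\partial_{tt}v+rw)m\qquad\text{in }\cC.
\end{equation}

\begin{lemma}\label{lem:nut}
For every $t<T$ the distribution
\[
\nu_t:=\big(w(t,\cdot)+rv(t,\cdot)\big)m-\partial_{xx}v(t,\cdot)
\]
is a non-negative Radon measure carried by $\cS_t$.
\end{lemma}

\begin{proof}
By \eqref{eq:pde}, $\nu_t$ vanishes outside $\cS_t$. Put $f=v(t,\cdot)$, fix $\eps>0$ and let $F''=(w(t,\cdot)+rf+\eps)m$. It suffices to show that $f-F$ is concave. If it is not, then after adding an affine function to $F$ we find $J$ and $x\in J$ with $f\ge F$ on $\overline J$ and $f(x)=F(x)$. Take $\zeta=\tau_J\wedge h$ and let $h\to0$. By \eqref{eq:dpp} and the continuity of $w$,
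\[
f(x)\ge\E_x[D_\zeta f(X_\zeta)]-hw(t,x)+o(h).
\]
On $J$ we have $F''-rF\,m\ge(w(t,\cdot)+\eps)m$, so \eqref{eq:ito} gives
\[
\E_x[D_\zeta f(X_\zeta)]\ge\E_x[D_\zeta F(X_\zeta)]\ge f(x)+h(w(t,x)+\eps)+o(h).
\]
These two inequalities are incompatible for small $h$.
\end{proof}

\begin{theorem}[Semiconvexity in time]\label{thm:semi}
On every compact rectangle in $[0,T)\times\cI$ there is $C$ such that
\begin{equation}\label{eq:semi}
t\mapsto w(t,x)-Ct\ \text{ is non-increasing}\qquad\text{and}\qquad\partial_{xx}w(t,\cdot)\ge-Cm.
\end{equation}
In particular $w$ is locally Lipschitz in $x$, locally uniformly in $t<T$.
\end{theorem}

\begin{proof}
Fix $(t_*,y)\in[0,T)\times\cI$. We show that $\Delta_hw\ge-C$ near this point, uniformly for small $h$.

\smallskip
\textbf{Step 1.} (\emph{Choice of a rectangle}.) We claim that there are $J=(\alpha,\beta)\ni y$ and a neighbourhood $\Theta$ of $t_*$ in $[0,T)$ with the following property. For each $a\in\{\alpha,\beta\}$, either $w=0$ on $\Theta\times\{a\}$, or $w$ is caloric on a rectangle containing $\Theta\times\{a\}$.

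The first alternative holds for small $\Theta$ if $c(a)<t_*$ or $c(a)=0$. The second holds if $c(a)>t_*$, by \eqref{eq:sub}. If there is no such point on one side of $y$, then $c\equiv t_*$ on that side. For a process confined to that side, $\tau^t_*\le\zeta$ implies $w(t+\zeta,X_\zeta)=0$. The indicator in \eqref{eq:rep} can then be dropped, and the second alternative holds again. This proves the claim.

Take $t_0\le t_*<t_1<t_2<t_3<\sup\Theta$ in $\Theta$, with $t_0<t_*$ unless $t_*=0$. By Lemma~\ref{lem:int}(i), the quantities
\[
\Delta_hw,\qquad w_h\,\partial_xw_h,\qquad\Delta_kw_h\,\partial_xw_h
\]
are bounded on $[t_0,t_3]\times\{\alpha,\beta\}$, uniformly for small $h$ and $k$. Here $\partial_x$ is the one-sided derivative from inside $J$.

\smallskip
\textbf{Step 2.} (\emph{An energy estimate}.) By Lemma~\ref{lem:nut},
\[
\partial_{xx}w_h(t,\cdot)=(\Delta_hw+rw_h)m+h^{-1}(\nu_{t+h}-\nu_t).
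\]
Let $\varphi$ be either $w_h(t,\cdot)$ or $\Delta_kw_h(t,\cdot)$. Both functions are Lipschitz on $\overline J$ and vanish on $\cS_t$. Both are non-negative on $\cS_{t+h}$, since there $\Delta_kw_h=w_k/h$. Multiplying by $\varphi$ and integrating by parts over $J$, we obtain
\begin{equation}\label{eq:energy}
\int_J\varphi'\,\partial_xw_h\,\ud x+\int_J\varphi\,(\Delta_hw+rw_h)\,\ud m\le C,\qquad t\in[t_0,t_3].
\end{equation}
Put $E(t)=\int_J|\partial_xw_h(t,x)|^2\ud x$ and note that $\Delta_hw=-\partial_tw_h$. Take first $\varphi=w_h$ and integrate in time. Since $w_h$ is bounded, we get $\int_{t_0}^{t_3}E(t)\ud t\le C$.

Take next $\varphi=\Delta_kw_h$. The first integral in \eqref{eq:energy} is then at least $\frac12\Delta_kE(t)$. A change of variable gives
\[
\int_{t_0}^{t_2}(t_2-t)\Delta_kE(t)\,\ud t\ge-\int_{t_0}^{t_2+k}E(t)\,\ud t\ge-C .
\]
Multiply \eqref{eq:energy} by $t_2-t$, integrate over $[t_0,t_2]$, and let $k\to0$ with $h$ fixed. Then $\Delta_kw_h\to\Delta_hw$ boundedly. Young's inequality absorbs the term containing $r$, and we find
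\begin{equation}\label{eq:L2}
\int_{t_0}^{t_1}\!\int_J|\Delta_hw|^2\,\ud m\,\ud t\le C .
\end{equation}

\smallskip
\textbf{Step 3.} (\emph{The pointwise bound}.) Let $N$ be the negative part of $\Delta_hw$. Apply \eqref{eq:rep} at the times $t$ and $t+h$, and recall that $\tau_*^{t+h}\le\tau^t_*$ and $w\ge0$. This gives
\[
-\Delta_hw(t,x)\le\E_x\big[-D_\zeta\Delta_hw(t+\zeta,X_\zeta)\ind_{\{\zeta<\tau_*^{t+h}\}}\big]\le\E_x[D_\zeta N(t+\zeta,X_\zeta)].
\]
Thus $N\le H_sN$ for all $s\le t_1$. By Lemma~\ref{lem:int}(ii), Step~1 and \eqref{eq:L2}, $N\le C$ near $(t_*,y)$. This proves the first statement in \eqref{eq:semi}, so $\partial_{tt}v\ge-C$ locally in $\cC$.

Let $F''=m$. By \eqref{eq:pde}, the continuous function $w(t,\cdot)+CF$ is locally convex outside $\cS_t$. At each point of $\cS_t$ it is touched from below by the convex function $CF$. Hence it is convex, which is the second statement. Bounded convex functions are locally Lipschitz, with constants controlled by their supremum, and the last claim follows.
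\end{proof}

\section{The stopping set and the Stefan identity}\label{sec:stefan}

In this section $\cJ$ is a connected component of $\cO$. We begin with an argument from \cite[Prop.~4.4]{DeA22}. If $x_1<x<x_2$ lie in $\cJ$ and $x_1,x_2\in\cS_t$, then $\tau^t_*\le\tau_{(x_1,x_2)}$ under $\P_x$. By \eqref{eq:ito} applied to $-g$, we have $v(t,x)=\E_x[D_{\tau^t_*}g(X_{\tau^t_*})]\le g(x)$. Thus $\cS_t\cap\cJ$ is an interval, possibly empty, that is closed in $\cJ$. Equivalently, $c$ is quasi-convex on $\cJ$.

When this interval is not empty we denote its endpoints by $b_-(t)\le b_+(t)$. Let $\cT_\pm$ be the set of $t\in[0,T)$ for which $b_\pm(t)$ is defined and belongs to $\cJ$. Each $\cT_\pm$ is an interval. On it $b_+$ is non-decreasing and $b_-$ is non-increasing. Both are right-continuous, because a point outside $\cS_t$ stays outside $\cS_{t+s}$ for small $s$. By Theorem~\ref{thm:semi}, the \emph{fluxes}
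\[
q_\pm(t)=\lim_{z\downarrow0}\frac{w(t,b_\pm(t)\pm z)}{z}\ge0,\qquad t\in\cT_\pm,
\]
exist. They are bounded as long as $(t,b_\pm(t))$ stays in a compact subset of $[0,T)\times\cI$.

The variation measure of $c$ on $\cJ$ is given by the indicatrix formula
\begin{equation}\label{eq:dc}
\dc(B)=\sum_\pm\int_{\cT_\pm}\ind_B(b_\pm(t))\,\ud t,\qquad B\subseteq\cJ\text{ Borel}.
\end{equation}
On an open interval where $c$ is monotonic, this is the Lebesgue--Stieltjes measure of $c$ or of $-c$. Quasi-convexity and lower semi-continuity also give, for $x<y$ in $\cJ$,
\begin{equation}\label{eq:atom}
|c(x)-c(y)|\le\dc([x,y]),\qquad\dc(\{x\})=\big(c(x+)-c(x)\big)+\big(c(x-)-c(x)\big).
\end{equation}
The last two terms are non-negative, so $c$ is continuous at $x$ exactly when $\dc(\{x\})=0$.

\begin{proposition}[Stefan identity]\label{prop:stefan}
For every $t\in[0,T)$ and every Borel set $B\subseteq\cJ$,
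\begin{equation}\label{eq:stefan}
\nu(B)=\nu_t(B)+\sum_\pm\int_{\cT_\pm\cap[t,T)}\ind_B(b_\pm(s))\,q_\pm(s)\,\ud s.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa_s=\sum_\pm\ind_{\cT_\pm}(s)q_\pm(s)\delta_{b_\pm(s)}$. Since $w(s,\cdot)$ vanishes on the interval $\cS_s\cap\cJ$, \eqref{eq:pde} gives
\[
\partial_{xx}w(s,\cdot)=(-\partial_tw+rw)\ind_\cC\,m+\kappa_s\qquad\text{on }\cJ .
\]
Integrate this over $s\in[t,t']$, with $t'<T$. Fubini's theorem applies because $-\partial_tw$ is locally bounded from below. The result is
\[
\partial_{xx}\big(v(t,\cdot)-v(t',\cdot)\big)=\Big(w(t,\cdot)-w(t',\cdot)+r\big(v(t,\cdot)-v(t',\cdot)\big)\Big)m+\int_t^{t'}\kappa_s\,\ud s,
\]
that is, $\nu_{t'}-\nu_t=\int_t^{t'}\kappa_s\,\ud s$.

It remains to let $t'\uparrow T$. On $\cJ$ we have
\begin{equation}\label{eq:uxx}
\partial_{xx}u(t',\cdot)=(w+ru)m+\nu-\nu_{t'}.
\end{equation}
Outside $\cS_{t'}$ the measure $\nu_{t'}$ vanishes. In the interior of $\cS_{t'}\cap\cJ$ it equals $\nu$, by \eqref{eq:uxx}. At an endpoint $y\in\cJ$ of that interval we have $u\ge0=u(t',y)$, so $(\nu-\nu_{t'})(\{y\})=\partial_{xx}u(t',\{y\})\ge0$. Therefore
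\[
0\le\nu-\nu_{t'}\le\partial_{xx}u(t',\cdot)\qquad\text{on }\cJ.
\]
The functions $u(t',\cdot)$ are thus convex on $\cJ$, and they decrease to zero as $t'\uparrow T$. Hence the mass that their second derivatives give to any compact subset of $\cJ$ tends to zero. This proves \eqref{eq:stefan}.
\end{proof}

To compare \eqref{eq:dc} with \eqref{eq:stefan} we need a lower bound on the fluxes. We state it for $q_+$; the statement for $q_-$ is symmetric.

\begin{lemma}[Hopf estimate]\label{lem:hopf}
Let $t\in\cT_+$ and $y=b_+(t)$. Let $\beta\in\cJ$ and $\delta>0$ satisfy $\beta>y$ and $t+\delta<c(\beta)$. Suppose that $L\ge(\beta-y)/\delta$ and $b_+(t+s)\le y+Ls$ for all $s\in[0,\delta]$. Then, with $\bar r=\sup_{[y,\beta]}r$,
\[
q_+(t)\ge\frac{\e^{-\bar r\delta-Lm((y,\beta))}}{\beta-y}\,\min_{s\in[t,t+\delta]}w(s,\beta)>0 .
\]
In particular $q_\pm>0$ Lebesgue-almost everywhere on $\cT_\pm$.
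\end{lemma}

\begin{proof}
For $x\in[y,\beta]$ put $M(x)=m((y,x))$ and $f(x)=\int_y^x\e^{LM(z)}\ud z$. The chain rule, together with $\e^a-1\ge a$ at the atoms of $m$, gives $f''\ge L\e^{LM}m$ on $(y,\beta)$. Start $X$ from $x\in(y,\beta)$ and let
\[
\zeta=\inf\{s\ge0:X_s\notin(y+Ls,\beta)\}.
\]
Then $\zeta\le\delta$ and $\zeta\le\tau^t_*$. For $s<\zeta$ we have $M(X_s)\ge M(y+Ls)$. So \eqref{eq:ito}, used without discounting, yields
\[
\E_x[f(X_\zeta)]\ge f(x)+\E_x\Big[\int_0^\zeta L\e^{LM(y+Ls)}\ud s\Big]=f(x)+\E_x[f(y+L\zeta)].
\]
The difference $f(X_\zeta)-f(y+L\zeta)$ vanishes unless $X_\zeta=\beta$, and it is at most $f(\beta)$. Hence
\[
\P_x(X_\zeta=\beta)\ge\frac{f(x)}{f(\beta)}\ge\frac{x-y}{\beta-y}\,\e^{-Lm((y,\beta))}.
\]
By the equality in \eqref{eq:sub}, $w(t,x)\ge\e^{-\bar r\delta}\,\P_x(X_\zeta=\beta)\min_{[t,t+\delta]}w(\cdot,\beta)$. The minimum is positive by Theorem~\ref{thm:C1}. Divide by $x-y$ and let $x\downarrow y$ to obtain the estimate.

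The monotonic function $b_+$ has a finite derivative at almost every $t\in\cT_+$. At such a $t$ the hypotheses hold for any $\beta\in\cJ$ larger than $b_+(t)$, with $\delta$ small and $L$ large.
\end{proof}

\section{Continuity of the boundary}\label{sec:cont}

We can now state the two main results. Both hold under Assumption~\ref{ass:main} alone.

\begin{theorem}\label{thm:cont}
Let $x\in\cI$.
\begin{itemize}
\item[(i)] If $x\notin\cO$, then $c$ is continuous at $x$ if and only if $c(x)=T$.
\item[(ii)] If $x\in\cO$ and $c(x)>0$, then $c$ is continuous at $x$ if and only if $\nu(\{x\})=0$.
\item[(iii)] If $x\in\cO$ and $c(x)=0$, then $c$ is continuous at $x$ if and only if $u(0,\cdot)$ is differentiable at $x$. This is the case whenever $\nu(\{x\})=0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:modulus}
Let $\cJ$ be a component of $\cO$. Then $\dc\ll\nu$ on $\cJ$, and $\nu\ll\dc$ on $\cJ\cap\{c>0\}$. Let moreover $K=[x_1,x_2]\subset\cJ$, and suppose that $\nu$ charges both components of $\cJ\setminus K$. Then there is $C$ such that, for every Borel set $B\subseteq K$,
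\begin{equation}\label{eq:modulus}
C^{-1}\nu\big(B\cap\{c>0\}\big)\le\dc(B)\le\frac{C}{\log(2+1/\nu(B))},
\end{equation}
where the right-hand side is zero if $\nu(B)=0$. In particular, for $x<y$ in $K$,
\[
|c(x)-c(y)|\le\frac{C}{\log\big(2+1/\nu([x,y])\big)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
\textbf{Step 1.} (\emph{Null sets}.) Compare \eqref{eq:dc} with \eqref{eq:stefan} at $t=0$. Since $q_\pm>0$ almost everywhere,
\begin{equation}\label{eq:equiv}
\dc\text{ and }\nu-\nu_0\text{ are equivalent measures on }\cJ.
\end{equation}
The measure $\nu_0$ is non-negative and carried by $\cS_0=\{c=0\}$. The first assertion follows.

\smallskip
\textbf{Step 2.} (\emph{The lower bound}.) Suppose that the interval $\Sigma=\{t\in\cT_+:b_+(t)\in K\}$ is not empty. Choose $\beta\in\cJ$ with $\beta>x_2$ and $\nu((x_2,\beta))>0$. For $t\in\Sigma$ we have $\nu_t((x_2,\beta))=0$, and $b_-(s)\le x_2$ for $s\ge t$. So \eqref{eq:stefan} shows that the interval $\{s\in\cT_+:b_+(s)\in(x_2,\beta)\}$ has positive length, say $2\delta$. This interval lies to the right of $\Sigma$ and to the left of $c(\beta)$. Hence
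\begin{equation}\label{eq:room}
\sup\Sigma+2\delta\le c(\beta)\le T.
\end{equation}
In particular $q_+$ is bounded on $\Sigma$. The same argument applies to $q_-$. Then \eqref{eq:stefan} at $t=0$ gives the lower bound in \eqref{eq:modulus}.

\smallskip
\textbf{Step 3.} (\emph{The upper bound}.) Let $\Sigma_L$ be the set of $t\in\Sigma$ such that $b_+(t+s)>b_+(t)+Ls$ for some $s\in(0,\delta]$. By \eqref{eq:room}, $b_+$ takes values in $[x_1,\beta]$ on $\Sigma+[0,\delta]$. The Hardy--Littlewood weak-type inequality for the measure $\ud b_+$ shows that $\Sigma_L$ has Lebesgue measure at most $C/L$. Again by \eqref{eq:room}, $w(\cdot,\beta)$ has a positive minimum on $[0,\sup\Sigma+\delta]$. So Lemma~\ref{lem:hopf} gives $q_+\ge\e^{-CL}$ on $\Sigma\setminus\Sigma_L$, for all large $L$.

We treat $b_-$ in the same way. By \eqref{eq:dc} and \eqref{eq:stefan}, there are $C_1$ and $L_0$, independent of $B$, such that
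\[
\dc(B)\le\frac{C_1}{L}+\e^{C_1L}\nu(B),\qquad L\ge L_0.
\]
If $0<\nu(B)\le\e^{-2C_1L_0}$, the choice $L=(2C_1)^{-1}\log(1/\nu(B))$ gives the upper bound in \eqref{eq:modulus}. For larger $\nu(B)$ it follows from $\dc(B)\le2T$, and for $\nu(B)=0$ from Step~1. The last assertion follows from \eqref{eq:atom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
If $c(x)=T$, then $c$ is continuous at $x$ by lower semi-continuity. If $c(x)<T$ and $c$ is continuous at $x$, then $\cS_t$ contains a neighbourhood of $x$ for some $t<T$. On that neighbourhood $-\mu=\nu_t\ge0$ by Lemma~\ref{lem:nut}, so $x\in\cO$. This proves (i).

Let $x\in\cO$. By \eqref{eq:atom} and \eqref{eq:equiv}, $c$ is continuous at $x$ if and only if $(\nu-\nu_0)(\{x\})=0$. This holds if $\nu(\{x\})=0$, because $0\le\nu_0\le\nu$. If $c(x)>0$, then $\nu_0(\{x\})=0$, which gives (ii). If $c(x)=0$, then $u(0,x)=w(0,x)=0$. By \eqref{eq:uxx}, $(\nu-\nu_0)(\{x\})$ is then the jump of $\partial_xu(0,\cdot)$ at $x$, which gives (iii).
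\end{proof}

\begin{remark}
The hypotheses of \cite[Thm.~5.2]{DeA22} on an interval $(a,b)$ imply that $(a,b)\subseteq\cO$ and that $\nu$ has no atoms and full support in $(a,b)$. That theorem is therefore contained in Theorem~\ref{thm:cont}, and \eqref{eq:modulus} holds on every compact subinterval of $(a,b)$.
\end{remark}

The lower bound in \eqref{eq:modulus} has the right order whenever the flux is bounded away from zero, as in Example~\ref{ex:put} below. The upper bound is attained next to a gap in the support of $\nu$.

\begin{example}[The logarithm is optimal]\label{ex:sharp}
Let $X$ be a Brownian motion, $r=0$ and $g''=h_+-h_-$, where $h_\pm\ge0$ are smooth and
\[
\{h_->0\}=(0,1)\cup(2,3),\qquad\{h_+>0\}=(3,4),\qquad\int h_+>\int h_-.
\]
Then $\cJ=(-\infty,3)$ is a component of $\cO$, and $\nu=h_-\ud x$ there. As $T\to\infty$ we have $\E_x[g(X_T)]\to\infty$ uniformly on $[0,3]$. We fix $T$ so large that $c>0$ on $[0,3]$.

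If $x'<x<3$ and $t\ge c(x)$, the process started from $(t,x')$ is stopped no later than its first visit to $x$. Since $g$ is concave on $\cJ$, Jensen's inequality gives $v(t,x')=g(x')$. So $c$ is non-decreasing on $\cJ$ and $\cT_-=\varnothing$. By Theorem~\ref{thm:modulus}, $c$ equals a constant $t_0$ on $[1,2]$ and is strictly increasing on $(0,1)$ and on $(2,3)$. In particular $t_0<T$ and $w(t_0,\cdot)=0$ on $(-\infty,2]$.

Let $t<t_0$ be close to $t_0$, so that $b_+(t)\in(0,1)$. By \eqref{eq:sub},
\[
w(t,\tfrac32)\le C\,\P_{3/2}\big(\tau_{(1,2)}\le t_0-t\big)\le C\e^{-1/(8(t_0-t))}.
\]
Apply \eqref{eq:sub} again, now with $\zeta=\tau_{(b_+(t),3/2)}\wedge(t_0-t)$. Since $w(t+\zeta,X_\zeta)=0$ unless $X_\zeta=\frac32$, we get from \eqref{eq:exit}
\[
w(t,x)\le2\big(x-b_+(t)\big)\max_{s\in[t,t_0]}w(s,\tfrac32),\qquad b_+(t)<x<\tfrac32 .
\]
Thus $q_+(t)\le C\e^{-1/(8(t_0-t))}$. By \eqref{eq:stefan}, $\nu([x,1])\le C\e^{-1/(8(c(1)-c(x)))}$ for $x<1$ close to $1$. Together with Theorem~\ref{thm:modulus}, this gives
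\[
c(1)-c(x)\asymp\frac1{\log\big(1/\nu([x,1])\big)}\qquad\text{as }x\uparrow1.
\]
We may choose $h_-$ so that $\nu([1-\rho,1])=\exp(-\log^2\rho)$ for small $\rho$. Then $g\in C^\infty$, but $c$ is not H\"older continuous at $1$.
\end{example}

\section{Smoothness of the boundary}\label{sec:smooth}

We call an open interval $\cB\subseteq\cO$ a \emph{branch} if $c$ is non-decreasing on $\cB$ and attains neither its infimum nor its supremum there. Intervals on which $c$ is non-increasing are handled by reflection. Fix a branch, and put $\Sigma=(\inf_\cB c,\sup_\cB c)$, $b=b_+$ and $q=q_+$.

We have $b(t)\in\cB$ exactly when $t\in\Sigma$, and $b(t)$ tends to the endpoints of $\cB$ as $t$ tends to those of $\Sigma$. Also $c>0$ on $\cB$, and $b_-$ takes no values in $\cB$. So \eqref{eq:dc} and \eqref{eq:stefan} become
\begin{equation}\label{eq:branch}
\dc(B)=\int_\Sigma\ind_B(b(t))\,\ud t,\qquad\nu(B)=\int_\Sigma\ind_B(b(t))\,q(t)\,\ud t,\qquad B\subseteq\cB,
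\end{equation}
where $q$ is locally bounded and almost everywhere positive on $\Sigma$.

\begin{theorem}\label{thm:smooth}
The following statements hold for $b$ on $\Sigma$, and for $c$ and $\nu$ on $\cB$.
\begin{itemize}
\item[(i)] $b$ is strictly increasing if and only if $\nu$ has no atoms. It is continuous if and only if $\nu$ has full support.
\item[(ii)] $c$ is locally absolutely continuous if and only if $\nu\ll\ud x$.
\item[(iii)] $b$ is locally absolutely continuous if and only if $\ud x=\phi\,\ud\nu$ for some Borel $\phi\ge0$. In this case $\dot b=q\,\phi(b)$ almost everywhere.
\item[(iv)] $b$ is locally Lipschitz if and only if $\ud x=\phi\,\ud\nu$ with $\phi$ locally bounded. In this case $q$ is locally bounded away from zero.
\item[(v)] Suppose that $m$ has no atoms in $\cB$. Then $b\in C^1(\Sigma)$ if and only if $\ud x=\phi\,\ud\nu$ with $\phi$ continuous. In this case $q$ is continuous.
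\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} (\emph{Proof of} (i)--(iv).) Statements (i) and (ii) hold with $\dc$ in place of $\nu$, and the two measures are equivalent. Suppose that $\ud x=\phi\,\ud\nu$ and let $t_1<t_2$ lie in $\Sigma$. By \eqref{eq:branch},
\[
\int_{(b(t_1),b(t_2))}\phi\,\ud\nu\le\int_{t_1}^{t_2}\phi(b(t))q(t)\,\ud t\le\int_{[b(t_1),b(t_2)]}\phi\,\ud\nu.
\]
Both outer terms equal $b(t_2)-b(t_1)$. So $b$ is locally absolutely continuous with $\dot b=q\,\phi(b)$, and it is locally Lipschitz if $\phi$ is locally bounded.

Conversely, if $b$ is locally absolutely continuous, Lebesgue measure on $\cB$ is the image of $\dot b(t)\ud t$ under $b$. By \eqref{eq:branch}, $\nu$ is the image of $q(t)\ud t$, and $q>0$ almost everywhere. Hence $\ud x\ll\nu$. If $b$ is locally Lipschitz, Lemma~\ref{lem:hopf} applies with the same $\beta$, $\delta$ and $L$ for all $t$ in a compact subset of $\Sigma$. Then $q$ is locally bounded away from zero, so $\dot b\le Cq$ and $\ud x\le C\nu$ locally.

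\smallskip
\textbf{Step 2.} (\emph{An upper bound on $\partial_{tt}v$}.) Suppose that $b$ is locally Lipschitz and fix $t_*\in\Sigma$. Choose $t_0<t_*<t_1$ in $\Sigma$ and $J$ with $b([t_0,t_1])\subset J$ and $\overline J\subset\cB$. Let $(t,x)\in[t_0,t_1)\times J$ belong to $\cC$, and let $h$ be so small that $x>b(t+h)$. Let $\zeta\le\tau_J\wedge(t_1-t)$ and $\zeta'=\zeta\wedge\tau_*^{t+h}$. The equality in \eqref{eq:sub} holds for $\zeta'$ at both times $t$ and $t+h$, so
\[
\Delta_hw(t,x)=\E_x[D_{\zeta'}\Delta_hw(t+\zeta',X_{\zeta'})].
\]
On $\{\tau_*^{t+h}\le\zeta\}$ we have $X_{\zeta'}\le b(t+\zeta'+h)\le b(t+\zeta')+Ch$. Since $w$ is Lipschitz in $x$ and vanishes on $\cS$, on this event $\Delta_hw(t+\zeta',X_{\zeta'})\le C$. It follows that
\[
\Delta_hw(t,x)\le C+H_s|\Delta_hw|(t,x),\qquad s\in(t,t_1].
\]
By \eqref{eq:semi}, $w(\cdot,z)$ has bounded variation near $[t_0,t_1]$, uniformly in $z\in\overline J$. Hence $\int_{t_0}^{t_1}|\Delta_hw(s,z)|\ud s\le C$. Apply Lemma~\ref{lem:int}(ii) and let $h\to0$. We conclude that $\partial_{tt}v\le C$ in $\cC$ near $(t_*,b(t_*))$. By Theorem~\ref{thm:semi}, $\partial_{tt}v$ is bounded there.

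\smallskip
\textbf{Step 3.} (\emph{Proof of} (v).) Each of the two conditions in (v) implies that $b$ is locally Lipschitz. Fix $x>b(t_*)$ close to $b(t_*)$. For $t$ near $t_*$, \eqref{eq:pde} gives
\begin{equation}\label{eq:q}
q(t)=\partial_xw(t,x-)-\int_{(b(t),x)}(\partial_{tt}v+rw)(t,z)\,m(\ud z).
\end{equation}
The first term is continuous in $t$ by Lemma~\ref{lem:int}(i). The second is continuous at $t_*$ by Step~2 and dominated convergence, because $m(\{b(t_*)\})=0$. So $q$ is continuous and strictly positive on $\Sigma$.

If $\phi$ is continuous, so is $\dot b=q\,\phi(b)$. Conversely, let $b\in C^1(\Sigma)$. Then $\dot b/q$ is continuous, and it vanishes on every non-trivial closed interval on which $b$ is constant. As $b$ is a continuous monotonic map onto $\cB$, we can write $\dot b/q=\phi\circ b$ with $\phi$ continuous. Taking images under $b$ in $\dot b\,\ud t=\phi(b)q\,\ud t$ gives $\ud x=\phi\,\ud\nu$.
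\end{proof}

\begin{example}[American put with measurable volatility]\label{ex:put}
Let $\ud Y=rY\ud t+\sigma(Y)Y\ud B$ on $(0,\infty)$, where $r>0$ is constant and $\sigma$ is Borel, bounded and bounded away from zero. Take the gain $(K-y)^+$. The scale function $S$ is $C^1$ with $S'>0$, and we apply our results to $X=S(Y)$. In the variable $y\in(0,K)$,
\[
\nu=rK\,m,\qquad\phi(y)=\frac{\big(\sigma(y)\,y\,S'(y)\big)^2}{2rK}.
\]
Since $\e^{-rs}(K-Y_s)$ is a supermartingale, $c$ is non-decreasing on $(0,K)$, by the argument of Example~\ref{ex:sharp}. By Theorem~\ref{thm:modulus} it is continuous there, and strictly increasing where it is positive. Also $c(K)=T$, so $\{y<K:c(y)>0\}$ is a branch. By Theorem~\ref{thm:smooth} and \eqref{eq:branch}, the exercise boundary is strictly increasing and locally bi-Lipschitz on the corresponding time interval. It is $C^1$ on an open subinterval if and only if $\sigma$ agrees almost everywhere with a continuous function on the image of that subinterval.
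\end{example}

The flux is positive almost everywhere, but it may vanish at individual times. Our last result identifies these times in terms of $\nu$. The integral in \eqref{eq:DE} below is the one in the Dvoretzky--Erd\H{o}s test \cite{DE} for three-dimensional Brownian motion; the proof does not use that test.

\begin{theorem}\label{thm:test}
Let $y\in\cB$, and suppose that $\nu((y,y+\rho))>0$ for all small $\rho>0$. Suppose that near $y$ we have $m(\ud x)=2\sigma^{-2}(x)\ud x$, with $\sigma$ Borel and $0<\underline\sigma\le\sigma\le\overline\sigma<\infty$. Put $t_0=c(y+)$. Then
\begin{equation}\label{eq:limit}
\lim_{\rho\downarrow0}\frac{\nu((y,y+\rho))}{c(y+\rho)-c(y+)}=q(t_0),
\end{equation}
and
\begin{equation}\label{eq:test}
q(t_0)>0\iff\int_{0+}\frac{\ud\rho}{\sqrt{\nu((y,y+\rho))}}<\infty .
\end{equation}
\end{theorem}

For instance, if $\nu((y,y+\rho))\asymp\rho^p$, then $c(y+\rho)-c(y+)\asymp\rho^p$ if and only if $p<2$.

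\begin{proof}
By \eqref{eq:branch}, $c>t_0$ to the right of $y$, so $t_0\in\Sigma$ and $b(t_0)=y$. For small $s,z,\rho$ put
\[
W(s,z)=w(t_0+s,y+z),\quad\gamma(s)=b(t_0+s)-y,\quad a(\rho)=\frac{W(0,\rho)}{\rho},\quad q_0=q(t_0).
\]
Then $\gamma(0+)=0$ and $a(0+)=q_0$. By \eqref{eq:semi}, $W(s,z)-Cs$ is non-increasing in $s$ and $W(s,z)+Cz^2$ is convex in $z$. Moreover $W(s,z)=0$ for $z\le\gamma(s)$. Hence, for $0\le z\le\rho$ and $\gamma(s)<\rho$,
\begin{equation}\label{eq:chord}
W(s,z)\le\big(\rho\,a(\rho)+Cs+C\rho^2\big)\frac{(z-\gamma(s))^+}{\rho-\gamma(s)}\le\Big(a(\rho)+\frac{Cs}{\rho}+C\rho\Big)z .
\end{equation}
The bound of $W$ by the last expression is trivially true also when $\gamma(s)\ge\rho$. Divide the first inequality by $z-\gamma(s)$, and let $z\downarrow\gamma(s)$, then $s\downarrow0$, then $\rho\downarrow0$. This gives
\begin{equation}\label{eq:usc}
\limsup_{s\downarrow0}q(t_0+s)\le q_0.
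\end{equation}

\smallskip
\textbf{Step 1.} (\emph{A lower bound on $W$}.) We show that, for every $A>0$,
\begin{equation}\label{eq:lower}
\inf_{0\le s\le A\rho^2}W(s,\rho)\ge(q_0-o(1))\rho\qquad\text{as }\rho\downarrow0.
\end{equation}
Let $G(s,z)=q_0z-W(s,z)$. Start $X$ from $y+A_1\rho$ and put $\zeta=\tau_{(y+\rho,\,y+2A_1\rho)}\wedge A_2\rho^2$. Let $\Lambda$ be the event that $X_\zeta=y+\rho$ and $\zeta\ge A\rho^2$. By \eqref{eq:exit} and Chebyshev's inequality,
\[
\P(\Lambda)\ge\frac12-\frac{\overline\sigma^2A}{(A_1-1)^2}-\frac{A_1^2}{\underline\sigma^2A_2}\ge\frac14
\]
if we take first $A_1$ and then $A_2>A$ large. By \eqref{eq:chord} with radius $2A_1\rho$, we have $G\ge-o(\rho)$ on $[0,A_2\rho^2]\times[0,2A_1\rho]$. By \eqref{eq:sub} and the martingale property of $X$,
\[
\E[G(\zeta,X_\zeta-y)]\le G(0,A_1\rho)=o(\rho).
\]
On $\Lambda$ we have $G(\zeta,X_\zeta-y)\ge G(A\rho^2,\rho)-CA_2\rho^2$. Therefore $G(A\rho^2,\rho)\le o(\rho)$. Since $W(s,\rho)\ge W(A\rho^2,\rho)-CA\rho^2$ for $s\le A\rho^2$, \eqref{eq:lower} follows.

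\smallskip
\textbf{Step 2.} (\emph{Proof of} \eqref{eq:limit}.) By \eqref{eq:branch}, the ratio in \eqref{eq:limit} equals $h^{-1}\int_0^hq(t_0+s)\ud s$ with $h=c(y+\rho)-t_0\to0$. In view of \eqref{eq:usc}, we only need a lower bound for this average when $q_0>0$.

In that case \eqref{eq:lower} implies $\gamma(A\rho^2)<\rho$ for small $\rho$. As $A$ is arbitrary, $\gamma(s)=o(\sqrt s)$. Now take $h=A\rho^2$, and integrate \eqref{eq:q}, with $x=y+\rho$, over $t\in[t_0,t_0+h]$. By semiconvexity and \eqref{eq:lower}, the first term of \eqref{eq:q} is at least $W(s,\rho)/\rho-C\rho\ge q_0-o(1)$. The time integral of the subtracted term is at most
\[
\int_{(y,y+\rho)}\big(w(t_0,z)-w(t_0+h,z)\big)m(\ud z)+Ch\rho^2\le C\rho^2 ,
\]
with $C$ independent of $A$. Hence $\liminf_{h\to0}h^{-1}\int_0^hq(t_0+s)\ud s\ge q_0-C/A$. Letting $A\to\infty$ proves \eqref{eq:limit}.

\smallskip
\textbf{Step 3.} (\emph{A test in terms of $\gamma$}.) We prove that
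\begin{equation}\label{eq:DE}
q_0>0\iff\int_{0+}\gamma(s)s^{-3/2}\ud s<\infty.
\end{equation}
Suppose that $q_0>0$. Let $\eta=1/(8\overline\sigma^2)$, start $X$ from $y+\rho$, and put $\zeta=\tau_{(y,y+2\rho)}\wedge\eta\rho^2$. With probability at least $1/2$, $X$ stays within distance $\rho/2$ of its starting point up to time $\eta\rho^2$. For small $\rho$ we have $\bar\gamma:=\gamma(\eta\rho^2)\le\rho/2$, by Step~2. For $z\in[\rho/2,3\rho/2]$,
\[
2\rho\,\frac{z-\bar\gamma}{2\rho-\bar\gamma}=z-\bar\gamma\,\frac{2\rho-z}{2\rho-\bar\gamma}\le z-\frac{\bar\gamma}4 .
\]
So \eqref{eq:sub} and \eqref{eq:chord}, with radius $2\rho$, give $\rho\,a(\rho)\le(a(2\rho)+C\rho)(\rho-\bar\gamma/8)$. Hence
\[
\frac{a(2\rho)}8\,\frac{\gamma(\eta\rho^2)}\rho\le a(2\rho)-a(\rho)+C\rho.
\]
Sum over $\rho=2^{-k}$ for large $k$. The right-hand side telescopes and $a(2\rho)\to q_0>0$. Thus $\sum_k2^k\gamma(\eta4^{-k})<\infty$, and the integral in \eqref{eq:DE} is finite.

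Conversely, suppose that the integral is finite. Put $\tilde\gamma(s)=\gamma(s)+s$ and $\beta=y+\tilde\gamma(\delta)$, for a small $\delta>0$. Start $X$ from $x\in(y,\beta)$ and let
\[
\zeta=\inf\{s\ge0:X_s\notin(y+\tilde\gamma(s),\beta)\}\le\delta\wedge\tau_{(y,\beta)}\wedge\tau_*^{t_0}.
\]
We have $\P_x(\tau_{(y,\beta)}\ge s)\le C(x-y)/\sqrt s$, with $C$ independent of $\delta$. This is trivial if $x-y\ge\sqrt s$. Otherwise it follows from \eqref{eq:exit} on the interval $(y,\beta\wedge(y+\sqrt s))$. Hence
\[
\E_x[\tilde\gamma(\zeta)]\le C(x-y)\int_{(0,\delta]}s^{-1/2}\ud\tilde\gamma(s)\le\frac{x-y}2
\]
once $\delta$ is small, because this integral is finite by Fubini's theorem. So $X_\zeta-y-\tilde\gamma(\zeta)$ has mean at least $(x-y)/2$. This variable is non-positive unless $X_\zeta=\beta$, which gives $\P_x(X_\zeta=\beta)\ge(x-y)/(2(\beta-y))$. Since $\beta>b(t_0+\delta)$, $w(\cdot,\beta)$ has a positive minimum on $[t_0,t_0+\delta]$. The equality in \eqref{eq:sub} then yields $q_0>0$.

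\smallskip
\textbf{Step 4.} (\emph{Proof of} \eqref{eq:test}.) We have $\gamma(s)\ge\rho$ if and only if $s\ge c(y+\rho)-t_0$. By Fubini's theorem, the integral in \eqref{eq:DE} is finite if and only if
\[
\int_{0+}\big(c(y+\rho)-t_0\big)^{-1/2}\ud\rho<\infty.
\]
By \eqref{eq:limit}, $\nu((y,y+\rho))\le C(c(y+\rho)-t_0)$ in all cases, and the two quantities are comparable when $q_0>0$. Both implications in \eqref{eq:test} follow.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:int}}
The discounted diffusion, killed on leaving $J$, has a strictly positive transition density $p$ with respect to $m$. It is given by the eigenfunction expansion \cite[Sec.~4.11]{IM}
\[
p(s,x,z)=\sum_n\e^{-\lambda_ns}\varphi_n(x)\varphi_n(z).
\]
Here $(\varphi_n)$ is an orthonormal basis of $L^2(J,m)$, with $\varphi_n''=(r-\lambda_n)\varphi_nm$ on $J$ and $\varphi_n=0$ on $\partial J$. The eigenvalues are positive and $\sum_n\lambda_n^{-1}<\infty$. The Green function of $J$ is bounded, so $\sup|\varphi_n|\le C(1+\lambda_n)$. Hence all the derivatives $\partial_s^kp$ are bounded and continuous for $s$ bounded away from zero, and each solves $\partial_{xx}f=(\partial_sf+rf)m$.

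Next consider the measure $\E_x[D_{\tau_J}\ind_{\{\tau_J\in\ud s,\ X_{\tau_J}=\beta\}}]$ on $\R$. For $\omega\in\R$, let $\psi=\psi_\omega$ solve $\psi''=(\mathrm i\omega+r)\psi\,m$ on $J$, with $\psi(\alpha)=0$ and $\psi'(\alpha+)=1$. By the It\^o--Tanaka formula, the Fourier transform of the measure at $\omega$ is $\psi(x)/\psi(\beta)$. The real and imaginary parts of $\ud(\psi'\bar\psi)$ give
\[
(|\psi|^2)''=2|\psi'|^2\ud x+2r|\psi|^2m,\qquad\operatorname{Im}\big(\psi'(z+)\bar\psi(z)\big)=\omega\int_{(\alpha,z]}|\psi|^2\ud m.
\]
By the first identity, $|\psi|$ is non-decreasing and, for $\alpha<x<x+3d\le\beta$,
\[
|\psi(x+3d)|^2\ge2d\int_{x+d}^{x+2d}|\psi'(z)|^2\ud z .
\]
So there is $z\in(x+d,x+2d)$ with $|\psi'(z+)|\le|\psi(x+3d)|/d$. At this point the second identity yields
\[
|\omega|\,d\,m((x,x+d))\,|\psi(x)|^2\le|\psi(x+3d)|^2 .
\]
Fix $\beta'\in J$ and apply this on $2k$ consecutive subintervals of $[\beta',\beta]$. Since $m$ has full support, we obtain $|\psi(x)/\psi(\beta)|\le C_k|\omega|^{-k}$ for all $x\in(\alpha,\beta']$ and every $k$.

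By Fourier inversion the measure has a density $f_\beta(s,x)$, which vanishes for $s\le0$. All the derivatives $\partial_s^kf_\beta$ are bounded and continuous on $\R\times(\alpha,\beta']$, and each solves $\partial_{xx}f=(\partial_sf+rf)m$. Define $f_\alpha$ symmetrically. Then
\[
H_sF(t,x)=\int_Jp(s-t,x,z)F(s,z)\,m(\ud z)+\sum_{a\in\{\alpha,\beta\}}\int_{t_0}^sf_a(s'-t,x)F(s',a)\,\ud s'.
\]
Part (i) follows by differentiating under the integral signs and then integrating the equation in $x$. For (ii), choose $\delta>0$ with $K\subset[t_0,t_1-2\delta]\times J$, and average the formula over $s\in[t_1-\delta,t_1]$. The kernels are bounded on the resulting range of arguments. \qed

\end{document}
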